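\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathtt d}
\newcommand{\bn}{\bar n}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\Stand}{Stand}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

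\title[On conformal endomorphisms of standard subspaces]
{On conformal endomorphisms of standard subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An antiunitary positive energy representation of the conformal group of a
simple euclidean Jordan algebra $E$ associates a standard subspace $V$ to the
scalar dilations of $E$. Neeb proved that a causal transformation maps $V$ into
itself if and only if it maps the positive cone of $E$ into itself, so that the
orbit of $V$ is an ordered symmetric space. We give an elementary proof. Any
further endomorphism of $V$ would produce, by a limit in the group, a standard
subspace whose translates along a whole light ray stay in $V$, and Liouville's
Theorem rules this out. Neither maximal subsemigroups, nor the structure theory
of invariant cones, nor inequalities between modular operators are needed.
\end{abstract}

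\maketitle
\tableofcontents

\section*{Introduction}

Let $\cH$ be a complex Hilbert space and $\Stand(\cH)$ the set of its
{\it standard subspaces}, i.e., of the closed real subspaces $V$ for which the
sum $V+iV$ is direct and dense. Inclusions of standard subspaces model
inclusions of local algebras in Quantum Field Theory (\cite{Lo08}). If a Lie
group $G_1$ acts unitarily on $\cH$, then the inclusions within the orbit of $V$
are encoded in the closed semigroup
\[ S_V:=\{g\in G_1 : U_gV\subseteq V\}. \]

Suppose that $G_1$ is the causal group of a simple euclidean Jordan algebra $E$,
that $U$ is an antiunitary positive energy representation of the conformal
group with $\dd U\neq0$, and that $V$ corresponds to the scalar dilations of $E$
under the construction of Brunetti, Guido and Longo (\cite{BGL02}). In
\cite[Thm.~3.13]{Ne17}, Neeb shows that $S_V$ is the Olshanski semigroup $S_C$,
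which is also the compression semigroup $S_{E_+}$ of the open positive cone
$E_+$. The orbit of $V$ is therefore isomorphic to $G_1/\Aut(E_+)$ as an ordered
dilation space. The purpose of this note is to prove this theorem by elementary
means (Theorem~\ref{thm:main}).

The difficult inclusion is $S_V\subseteq S_{E_+}$, and we know of two earlier
proofs. The one in \cite{Ne17} combines results on invariant cones in simple Lie
algebras with the maximality of the subsemigroup $S_{E_+}$ of $G_1$. Maximality
is reduced there to a theorem of Hilgert and Neeb on open orbits in flag
manifolds. The second proof, in \cite{Ne22} (see also \cite[\S5.2]{Ne25}), has
the merit of covering $3$-graded Lie groups in general. It uses that
$V_1\subseteq V_2$ implies $\log\Delta_{V_2}\le\log\Delta_{V_1}$, an inequality
between quadratic forms which are not semibounded. This places $S_V$ in a
semigroup defined by an order on an adjoint orbit, and that semigroup is then
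determined by a separate decomposition theorem.

We replace these tools by two short observations.
\begin{itemize}
\item If a closed subsemigroup of $G_1$ is strictly larger than $S_{E_+}$, then
it contains a coset $\exp(\R c)g_0$, where $c\neq0$ is an idempotent of $E$
(Lemma~\ref{lem:line}).
\item $S_V$ contains no such coset, because $c$ acts with a non-zero positive
generator (Lemma~\ref{lem:liouville}).
\end{itemize}
The second is a familiar consequence of the spectrum condition in Quantum Field
Theory. The first is proved by conjugating with a one-parameter group until one
factor of a product converges, a device known from Mautner's Lemma. The
contribution of this note is Lemma~\ref{lem:line} and its use for $S_V$.

In Section~\ref{sec:1} we collect what is needed on standard subspaces, in
Section~\ref{sec:2} we turn to the conformal group, and Section~\ref{sec:3}
contains the proof of the theorem. Like \cite{Ne17}, we use Koufany's
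decompositions of $S_{E_+}$ (\cite{Ko95}) and the converse of Borchers' Theorem.
We prove both, the former in an appendix. Thus we quote only the basic facts
(V1), (V2) and (J1)--(J4) stated below, and no result of \cite{Ne17} or
\cite{Ne22}.

\section{Standard subspaces}\label{sec:1}

Scalar products are linear in the second argument. For $V\in\Stand(\cH)$, we
write $J_V\Delta_V^{1/2}$ for the polar decomposition of the operator
$v+iw\mapsto v-iw$ on $V+iV$. We recall two facts (\cite{Lo08}).
\begin{itemize}
\item[(V1)] The map $V\mapsto(\Delta_V,J_V)$ is a bijection onto the set of
pairs $(\Delta,J)$, where $\Delta>0$ is selfadjoint, $J$ is an antiunitary
involution and $J\Delta J=\Delta^{-1}$. It commutes with the action of unitary
and antiunitary operators. The subspace
$V':=\{w\in\cH:\langle w,V\rangle\subseteq\R\}$ is also standard.
\item[(V2)] A vector $\xi$ lies in $V$ if and only if
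$s\mapsto\Delta_V^{-is/2\pi}\xi$ extends to a continuous map on the strip
$0\le\operatorname{Im}z\le\pi$ which is holomorphic in the interior and has the
value $J_V\xi$ in $\pi i$.
\end{itemize}
Here (V2) is the relation $V=\Fix(J_V\Delta_V^{1/2})$, combined with the usual
description of the domain of $\Delta_V^{1/2}$ by the Spectral Theorem.

\subsection{The BGL construction}

\begin{definition}
Let $G$ be a Lie group with an open subgroup $G_1$ of index two. An
{\it antiunitary representation} $(U,\cH)$ of $G$ is a strongly continuous
representation for which $U_g$ is unitary if $g\in G_1$ and antiunitary
otherwise. Let $\Hom_{\rm gr}(\R^\times,G)$ be the set of continuous
homomorphisms $\eta\colon\R^\times\to G$ with $\eta(-1)\notin G_1$. By (V1),
each such $\eta$ determines a standard subspace $V=\cV_U(\eta)$ through
\[ \Delta_V^{-is/2\pi}=U_{\eta(e^s)}\quad\mbox{ and }\quad J_V=U_{\eta(-1)}. \]
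We call $\cV_U$ the {\it BGL map} (\cite{BGL02}).
\end{definition}

For $(g.\eta)(r):=g\eta(r)g^{-1}$, we obtain from (V1) that
\begin{equation}\label{eq:equiv}
\cV_U(g.\eta)=U_g\cV_U(\eta)\quad\mbox{ for }\quad g\in G_1.
\end{equation}
The {\it dilation space} structures of \cite{Ne17} are the operations
$\bullet_r$, $r\in\R^\times$, given on $\Hom_{\rm gr}(\R^\times,G)$ by
$\eta_1\bullet_r\eta_2:=\eta_1(r).\eta_2$ and on $\Stand(\cH)$ by
\[ V_1\bullet_{e^s}V_2:=\Delta_{V_1}^{-is/2\pi}V_2,\qquad
V_1\bullet_{-e^s}V_2:=\Delta_{V_1}^{-is/2\pi}J_{V_1}J_{V_2}V_2. \]
A morphism of dilation spaces is a map preserving all these operations.

\subsection{One-parameter groups with positive generator}

Let $T_t=e^{itP}$ with $P\ge0$. Then $z\mapsto T_z:=e^{izP}$ is bounded and
strongly continuous on the closed upper half plane and holomorphic in its
interior. We need two well-known consequences. The first is the converse of
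Borchers' Theorem (\cite{Wi92}, \cite[Thm.~3.17]{Lo08}).

\begin{lemma}\label{lem:borchers}
Let $V\in\Stand(\cH)$ and $W_s:=\Delta_V^{-is/2\pi}$. If
$W_sT_tW_{-s}=T_{e^st}$ and $J_VT_tJ_V=T_{-t}$ for $s,t\in\R$, then
$T_tV\subseteq V$ for $t\geq0$.
\end{lemma}

\begin{proof}
Let $\xi\in V$ and $t>0$, and write $W_z\xi$ for the extension in (V2). The map
$s\mapsto W_sT_t\xi=T_{e^st}W_s\xi$ extends to the strip by
$z\mapsto T_{e^zt}W_z\xi$. Its value in $\pi i$ is $T_{-t}J_V\xi=J_VT_t\xi$, so
that $T_t\xi\in V$ by (V2).
\end{proof}

\begin{lemma}\label{lem:liouville}
If $K,V\in\Stand(\cH)$ satisfy $T_tK\subseteq V$ for all $t\in\R$, then $P=0$.
\end{lemma}

\begin{proof}
For $k\in K$ and $w\in V'$, the function $z\mapsto\langle w,T_zk\rangle$ is real
on $\R$. By Schwarz reflection it extends to a bounded entire function, hence is
constant. Since $K$ and $V'$ both span dense complex subspaces, $T_t=\one$ for
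all $t$.
\end{proof}

\section{Conformal groups of euclidean Jordan algebras}\label{sec:2}

From now on, $E$ is a simple euclidean Jordan algebra with unit $\be$ and
multiplication operators $L(x)$. We write $C_+$ for the closed cone of squares,
$E_+$ for its interior, and $H_1:=\Aut(E_+)$ for the linear automorphism group
of $E_+$.

\subsection{Basic facts}

Consider the birational maps
\[ j(z):=z^{-1},\qquad n_x(z):=z+x,\qquad \bn_y:=jn_yj
\quad\mbox{ for }\quad x,y\in E. \]
The {\it causal group} $G_1$ is generated by $H_1$, $-j$ and the $n_x$. It has
index two in the {\it conformal group} $G=G_1\cup G_1j$, and $-\one\notin G_1$.
The following facts can be found in \cite[Chs.~III, IV, VIII, X]{FK94} and
\cite[\S2]{Be96}.
\begin{itemize}
\item[(J1)] Every $x\in E$ has a spectral decomposition $x=\sum_k\lambda_kc_k$,
where the $c_k$ are non-zero idempotents with sum $\be$ and $c_kc_l=0$ for
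$k\ne l$. It is invertible, resp., contained in $C_+$, if and only if all
$\lambda_k\neq0$, resp., all $\lambda_k\ge0$. The $L(c_k)$ commute and are
diagonalizable with eigenvalues in $\{0,\frac12,1\}$.
\item[(J2)] $H_1$ acts transitively on $E_+$ and contains all $e^{L(x)}$. For
$h\in H_1$ we have $jhj=(h^\top)^{-1}\in H_1$. The transpose refers to the trace
form, for which the $L(x)$ are symmetric.
\item[(J3)] $G$ is a Lie group acting on a compact manifold $E_c$ which contains
$E$ as a dense open subset. The stabilizer of $0$ in $G_1$ is
$\{\bn_yh:y\in E,\ h\in H_1\}$. If $g\in G_1$ and $z,g(z)\in E$, then
$\dd g(z)\in H_1$.
\item[(J4)] The Lie algebra $\g$ of $G$ is simple, and the identity component of
$G$ is its adjoint group. We have $\g=E\oplus\g_0\oplus\bar E$, where $\g_0$ is
the Lie algebra of $H_1$, $\exp x=n_x$ and $\bar y:=\Ad_jy$. Further,
$[x,\bar y]=2L(xy)+2[L(x),L(y)]$.
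\end{itemize}
From (J2) and (J3) we read off that
\begin{equation}\label{eq:conj}
hn_xh^{-1}=n_{hx},\qquad h\bn_yh^{-1}=\bn_{(h^\top)^{-1}y}
\quad\mbox{ for }\quad h\in H_1,
\end{equation}
and that, for $g\in G_1$,
\begin{equation}\label{eq:cell}
g(0)=x\in E\quad\Longrightarrow\quad g=n_x\bn_yh
\quad\mbox{ for some }\quad y\in E,\ h\in H_1.
\end{equation}

\begin{definition}
With $C_-:=\Ad_jC_+$ and $C:=C_++C_-\subseteq\g$, we put
\[ S_C:=H_1\exp(C)\quad\mbox{ and }\quad
S_{E_+}:=\{g\in G_1:gE_+\subseteq E_+\}. \]
We order $G_1/H_1$ by $gH_1\le g'H_1$ if $g\in g'S_C$.
\end{definition}

That this is a partial order follows from Koufany's Theorem, which is proved in
Appendix~\ref{app}.

\begin{theorem}[Koufany]\label{thm:koufany}
We have $S_{E_+}=\exp(C_+)\exp(C_-)H_1=S_C$, and the group of units of this
semigroup is $H_1$.
\end{theorem}

\begin{remark}
In \cite{Ne17} the second summand of $C$ is printed as $\theta(C_+)$ with
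$\theta=\Ad_{-j}$, which is $-C_-$. This sign has to be corrected, since
$\exp\theta(y)=\bn_{-y}$ does not map $E_+$ into itself for $0\ne y\in C_+$.
Our sign is the one in \cite{Ne22}. The simplicity of $E$ is also a hypothesis
of \cite{Ne17}; see Remark~3.12 and Theorem~A.1 there.
\end{remark}

\subsection{Semigroups which do not compress the cone}

We now come to the key step. It involves no representation theory.

\begin{lemma}\label{lem:line}
Let $S\subseteq G_1$ be a closed subsemigroup containing $H_1$ and $\exp(C_+)$.
If $S\not\subseteq S_{E_+}$, then there exist an idempotent $c\ne0$ and
$g_0\in G_1$ with
\[ n_{tc}\,g_0\in S\quad\mbox{ for all }\quad t\in\R. \]
\end{lemma}

\begin{proof}
{\bf Step 1:} ($S$ contains some $n_x\bn_y$ with $x\notin C_+$)
The homeomorphism $jn_\be$ of $E_c$ maps $E_+$ onto the bounded open convex
subset $E_+\cap(\be-E_+)$ of $E$. Hence $E_+$ is the interior of its closure
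$\overline{E_+}$ in $E_c$. For $g\in S\setminus S_{E_+}$, the open set
$gE_+\setminus\overline{E_+}$ is therefore non-empty, so that it meets the dense
set $E$. We thus find $u\in E_+$ with $x:=g(u)\in E\setminus C_+$. By
\eqref{eq:cell}, the element $gn_u$ of $S$ has the form $n_x\bn_yh$. As
$h^{-1}\in S$, we obtain $n_x\bn_y\in S$.

{\bf Step 2:} (Stretching a negative eigenvalue)
By (J1), there exist an idempotent $c\ne0$ and $\lambda>0$ with
$cx=-\lambda c$. For $a_s:=e^{sL(c)}\in H_1$ we then have
\[ a_sx=x-(e^s-1)\lambda c, \]
and $y_0:=\lim_{s\to\infty}a_{-s}y$ exists because $L(c)\ge0$. Fix $t\in\R$. For
all large $s$, the number $\mu:=t+(e^s-1)\lambda$ is positive, so that
\eqref{eq:conj} gives
\[ n_{tc}\,n_x\,\bn_{a_{-s}y}=n_{\mu c}\cdot a_s(n_x\bn_y)a_{-s}\in S. \]
Letting $s\to\infty$, we obtain the assertion with $g_0:=n_x\bn_{y_0}$.
\end{proof}

\section{The order on the orbit of $V$}\label{sec:3}

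Let $\gamma\in\Hom_{\rm gr}(\R^\times,G)$ be given by $\gamma(r)z=rz$.

\begin{definition}
For an antiunitary representation $(U,\cH)$ of $G$ and $x\in E$, define the
selfadjoint operator $P_x$ by $U_{n_{tx}}=e^{itP_x}$. We say that $U$ has
{\it positive energy} if $P_x\ge0$ for some non-zero $x\in C_+$.
\end{definition}

\begin{lemma}\label{lem:pos}
If $U$ has positive energy and $\dd U\ne0$, then $P_x\geq0$ and $P_x\neq0$ for
every non-zero $x\in C_+$.
\end{lemma}

\begin{proof}
The condition $P_x\ge0$ means that $x$ is non-negative on the joint spectrum of
the translations. Hence $D:=\{x\in C_+:P_x\ge0\}$ is a non-zero closed convex
cone, and it is $H_1$-invariant by \eqref{eq:conj}. Its span is invariant under
all $e^{L(a)}$, $a\in E$, hence is an ideal, hence equals $E$. So $D$ has
interior points and therefore meets $E_+$. As $H_1$ is transitive on $E_+$, we
get $D=C_+$. Finally, $P_x=0$ means that $x$ lies in the Lie algebra of
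$\ker U$. This is a proper ideal of $\g$, hence zero.
\end{proof}

\begin{theorem}[{\cite[Thm.~3.13]{Ne17}}]\label{thm:main}
Let $(U,\cH)$ be an antiunitary positive energy representation of $G$ with
$\dd U\ne0$, and $V:=\cV_U(\gamma)$. Then
\[ S_V=S_{E_+}=S_C, \]
and the BGL map restricts to an isomorphism of ordered dilation spaces
\[ G_1/H_1\cong G_1.\gamma\longrightarrow\cO_V:=U_{G_1}V\subseteq\Stand(\cH). \]
\end{theorem}

\begin{proof}
{\bf Step 1:} ($S_{E_+}\subseteq S_V$)
Since $H_1$ commutes with $\gamma$, it fixes $V$ by \eqref{eq:equiv}. The
relation $\gamma(r)n_x\gamma(r)^{-1}=n_{rx}$, $r\in\R^\times$, and
Lemmas~\ref{lem:pos} and~\ref{lem:borchers} yield $\exp(C_+)\subseteq S_V$.
From $j\gamma(r)j=\gamma(r^{-1})$ we see that $U_j$ commutes with $J_V$ and
conjugates $\Delta_V^{is}$ to $\Delta_V^{-is}$. Being antiunitary, it commutes
with $\Delta_V$, so that $U_jV=V$. Hence $\exp(C_-)=j\exp(C_+)j\subseteq S_V$,
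and Theorem~\ref{thm:koufany} gives $S_C=S_{E_+}\subseteq S_V$.

{\bf Step 2:} ($S_V\subseteq S_{E_+}$)
The semigroup $S_V$ is closed because $V$ is closed and $U$ is continuous. If it
were not contained in $S_{E_+}$, then Lemma~\ref{lem:line} would provide an
idempotent $c\ne0$ and a standard subspace $K:=U_{g_0}V$ with
$e^{itP_c}K\subseteq V$ for all $t\in\R$. As $c\in C_+$, we have $P_c\ge0$, so
that $P_c=0$ by Lemma~\ref{lem:liouville}. This contradicts Lemma~\ref{lem:pos}.

{\bf Step 3:} (The isomorphism)
The stabilizers of $\gamma$ and $V$ in $G_1$ satisfy
\[ H_1\subseteq G_{1,\gamma}\subseteq G_{1,V}=S_V\cap S_V^{-1}=H_1. \]
By \eqref{eq:equiv}, $\cV_U$ therefore maps $G_1.\gamma\cong G_1/H_1$
bijectively onto $\cO_V$. It is an order isomorphism because
$U_gV\subseteq U_{g'}V$ is equivalent to $g\in g'S_V=g'S_C$.

For $\eta_1,\eta_2\in G_1.\gamma$, put $g:=\eta_1(r)$ if $r>0$ and
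$g:=\eta_1(r)\eta_2(-1)$ if $r<0$. Then $g\in G_1$ and
$\eta_1\bullet_r\eta_2=g.\eta_2\in G_1.\gamma$. With \eqref{eq:equiv} we arrive
at
\[ \cV_U(\eta_1\bullet_r\eta_2)=U_g\cV_U(\eta_2)
=\cV_U(\eta_1)\bullet_r\cV_U(\eta_2).\qedhere \]
\end{proof}

\section{Open problems}

\begin{prob}
Lemma~\ref{lem:line} depends on the spectral decomposition in $E$. Is there a
substitute for the operators $a_s$ which leads to an equally direct proof of the
description of $S_V$ in \cite{Ne22} for $3$-graded Lie groups that are not
semisimple?
\end{prob}

\appendix

\section{Decompositions of the compression semigroup}\label{app}

Here we prove Theorem~\ref{thm:koufany}. It is due to Koufany
(\cite[Thm.~4.9]{Ko95}, for the identity component); see \cite{LL00} for a
generalization. Recovering the polar part of $g$ from $\tau(g)^{-1}g$, as in
Step~4, is the usual method for Olshanski decompositions (cf.~\cite{La91}).

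\begin{proof}[Proof of Theorem~\ref{thm:koufany}]
{\bf Step 1:} (The triple decomposition)
The maps $j$, $h\in H_1$ and $n_x$, $x\in C_+$, send $E_+$ into itself, so that
$\exp(C_+)\exp(C_-)H_1\subseteq S_{E_+}$.

Conversely, let $g\in S_{E_+}$. The curve $g(t\be)$, $t>0$, runs in $E_+$, and
by (J3) so does its derivative. For $0<t\le1$ it thus stays in the compact set
$C_+\cap(g(\be)-C_+)$. Hence $x:=g(0)\in C_+$, and $g=n_x\bn_yh$ by
\eqref{eq:cell}. Now $j(y+E_+)=\bn_yE_+=n_{-x}gE_+\subseteq E$. Since $j$ is
unbounded near every non-invertible element of $E$, all $y+t\be$, $t>0$, are
invertible. This means that $y\in C_+$.

{\bf Step 2:} (The units)
If $gE_+=E_+$, then $E_+\subseteq x+E_+$ forces $x\in C_+\cap-C_+=\{0\}$. Then
$j(y+E_+)=E_+$, i.e., $y+E_+=E_+$. So $y=0$ and $g\in H_1$.

{\bf Step 3:} (The polar decomposition on a dense subset)
The semigroup $S_{E_+}$ is closed, as it consists of those $g$ for which
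$g^{-1}$ maps the closed set $E_c\setminus E_+$ into itself. The Trotter Product
Formula therefore gives $S_C\subseteq S_{E_+}$.

For the converse, we first take $g=n_x\bn_yh$ with $x,y\in E_+$ and claim that
$g\in H_1\exp X$ for some $X\in C$ for which $\ad X$ has real spectrum. Since
$C$ is $\Ad(H_1)$-invariant, we may multiply $g$ on both sides by elements of
$H_1$. So we may assume that $h=\one$ and $x=\be$. Write the spectral
decomposition of $y$ as $\sum_k\sinh^2(t_k)c_k$ with $t_k>0$. By (J1) and (J4),
the $(c_k,2L(c_k),\bar c_k)$ are mutually commuting $\mathfrak{sl}_2$-triples.
As the adjoint group is linear, they integrate to commuting homomorphisms
$\varphi_k\colon\SL_2(\R)\to G_1$, which map positive diagonal matrices into
$H_1$. For $t=t_k$, the element $n_{c_k}\bn_{\sinh^2(t)c_k}$ is the image under
$\varphi_k$ of
\[ \pmat{1&1\\0&1}\pmat{1&0\\\sinh^2t&1}
=\pmat{p&0\\0&p^{-1}}\exp\pmat{0&t\\t&0}\pmat{q&0\\0&q^{-1}}, \]
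where $p,q>0$ are determined by $pq=\cosh t$ and $q/p=\sinh t$. Multiplying over
$k$, we get $g\in H_1\exp(Y)H_1$ with $Y:=\sum_kt_k(c_k+\bar c_k)\in C$. The
summands of $Y$ commute and are hyperbolic in their copies of
$\mathfrak{sl}_2(\R)$. So $\ad Y$ has real spectrum, and the claim follows.

{\bf Step 4:} (Passing to the limit)
By Steps~1 and~3, every $g\in S_{E_+}$ is a limit of elements
$g_m=h_m\exp X_m$ with $h_m\in H_1$, $X_m\in C$, and $\ad X_m$ with real
spectrum. Conjugation with $-\one$ defines an automorphism $\tau$ of $G$ which
fixes $H_1$ pointwise and inverts the elements of $\exp C$. Hence
\[ e^{2\ad X_m}=\Ad\big(\tau(g_m)^{-1}g_m\big)\longrightarrow
\Ad\big(\tau(g)^{-1}g\big). \]
The operators on the left have positive spectrum, and so does their limit,
because it is invertible. The principal logarithm is continuous on such
operators, so that $\ad X_m$ converges. As $\ad$ is injective and $C$ is closed,
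$X_m\to X\in C$. Finally, $g\exp(-X)=\lim_mh_m$ lies in the closed subgroup
$H_1$, so that $g\in S_C$.
\end{proof}

\end{document}
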